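\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Canceling effects in Hardy-Sobolev inequalities\\ without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the critical power of the distance weight, where Hardy's inequality fails, higher-order inequalities for the quotient $u/d^{m-k}$ were proved in smooth domains by Castro, D\'avila and Wang, and by Cianchi and Ioku. We remove the smoothness assumption. Every open set carries a regularized distance $d$ for which these inequalities hold as soon as the complement is thick enough. This covers all Lipschitz domains and, with universal constants, all simply connected planar domains. For equal integrability exponents, we find the exact dimension of thickness that is needed, and we give a necessary and sufficient condition in arbitrary open sets.
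\end{abstract}

\section{Introduction and main results}

Hardy inequalities whose weights are powers of the distance from the boundary need very little regularity of the domain. Since the work of Ancona \cite{An}, Lewis \cite{Lew} and Wannebo \cite{Wa}, it has been known that a lower bound on the size of the complement is enough; see \cite{KL,Leh} for weighted versions. This paper deals with a borderline family of inequalities which, to our knowledge, has been available only in smooth domains.

Throughout, $\Omega$ is a nonempty proper open subset of $\R^n$, $n\ge2$, and $\delta(x)=\dist(x,\R^n\setminus\Omega)$ for $x\in\R^n$. A function $D$ on $\Omega$ is \emph{comparable with} $\delta$ if $\delta/A\le D\le A\delta$ for some $A\geq1$. A \emph{regularized distance} is a function $d\in C^\infty(\Omega)$ comparable with $\delta$ and such that $|\nabla^jd|\le C_j\delta^{1-j}$ for all $j$. We set
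\[
\|u\|_{L^p(\Omega,d^\beta)}=\Big(\int_\Omega|u|^pd^\beta\,dx\Big)^{1/p},\qquad
\|u\|_{W^{m,p}(\Omega,d^\beta)}=\sum_{j=0}^m\|\nabla^ju\|_{L^p(\Omega,d^\beta)},
\]
and write $W^{m,p}_0(\Omega,d^\beta)$ for the closure of $C_0^\infty(\Omega)$ in the latter norm. The integers $k,m$ and the exponents $p,q,r_0$ always satisfy
\begin{equation}\label{par}
1\le k\le m-1,\quad 1\le p\le q<\infty,\quad \frac1q\ge\frac1p-\frac{m-k}n,\quad r_0=\frac{q(n-1)}p-n+q .
\end{equation}
In particular, $r_0=p-1$ when $q=p$.

In a smooth bounded domain, the norm of $u/d$ in $L^p(\Omega,d^\beta)$ is not controlled by that of $u$ in $W_0^{1,p}(\Omega,d^\beta)$ if $\beta=p-1$. Nonetheless, Cianchi and Ioku \cite[Theorem 1.1]{CI} proved that, if $d$ is smooth and equals $\delta$ near the boundary, then
\begin{equation}\label{full}
\Big\|\frac u{d^{m-k}}\Big\|_{W^{k,q}(\Omega,d^r)}\le C\|u\|_{W^{m,p}(\Omega,d^{p-1})}
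\qquad\text{for } u\in W_0^{m,p}(\Omega,d^{p-1})
\end{equation}
whenever $r\ge r_0$. They also showed that the ranges of $q$ and $r$ are optimal. The case $p=q=1$, $r=0$ is due to Castro and Wang \cite{CW} in one dimension, and to Castro, D\'avila and Wang \cite{CDW1,CDW2} in general. Related inequalities for the distance from a point are studied in \cite{Ca,Ma}.

For $q=p$, inequality \eqref{full} depends on a cancellation among the terms that the Leibniz rule produces from $\nabla^k(u/d^{m-k})$. It is therefore sensitive to the choice of $d$, and the known proofs use normal coordinates along $\partial\Omega$. We show that, for a suitable $d$, the cancellation survives in rough domains. We also obtain the scale invariant form
\begin{equation}\label{hom}
\Big\|\nabla^k\Big(\frac u{d^{m-k}}\Big)\Big\|_{L^q(\Omega,d^{r_0})}\le C\|\nabla^mu\|_{L^p(\Omega,d^{p-1})}
\qquad\text{for } u\in C_0^\infty(\Omega).
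\end{equation}

Let $\mathcal H^s_\infty(E)$ be the infimum of $\sum t_i^s$ over all coverings of $E$ by balls of radii $t_i$. Given $s\ge0$, we say that the complement of $\Omega$ is \emph{$s$-thick} if there is $\kappa>0$ such that
\begin{equation}\label{thick}
\mathcal H^s_\infty\big(\overline B(x,2\delta(x))\setminus\Omega\big)\ge\kappa\,\delta(x)^s\qquad\text{for }x\in\Omega .
\end{equation}
This condition weakens as $s$ decreases, and is void for $s=0$. It holds with $s=n$ in bounded Lipschitz domains, in convex domains, and under any uniform exterior cone, corkscrew or measure density condition.

\begin{theorem}\label{main}
Every open set $\Omega$ has a regularized distance $d$, depending only on $\Omega$, with the following property. Assume \eqref{par} and one of these conditions:
\begin{itemize}
\item[\rm(i)] $q=p>1$, and the complement of $\Omega$ is $s$-thick for some $s>n-1$;
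\item[\rm(ii)] $q=p=1$, and the complement of $\Omega$ is $s$-thick for some $s>n-2$;
\item[\rm(iii)] $q>p$, and the complement of $\Omega$ is $s$-thick for some $s>n-1-p$ (so that $\Omega$ is arbitrary if $p>n-1$);
\item[\rm(iv)] $n=2$, and $\Omega$ is simply connected.
\end{itemize}
Then \eqref{hom} holds, with $C$ depending only on $n,m,p,q,s,\kappa$, and only on $m,p,q$ in case {\rm(iv)}. If $\Omega$ is bounded, then \eqref{full} holds as well, for every $r\ge r_0$.
\end{theorem}

The function $d$ is the best choice in any open set, in a sense made precise by the next theorem. Let $\varepsilon>0$ be a small constant depending only on $n$, to be fixed in Section \ref{arb}. We call $z\in\Omega$ \emph{flat} if there is an affine function $\ell$ such that
\begin{equation}\label{flat}
|\nabla\ell|=1,\qquad \ell(z)=\delta(z),\qquad |\delta-\ell|\le\varepsilon\delta(z)\ \text{ in }\{\ell>0\}\cap B(z,2\delta(z)).
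\end{equation}
The set $F$ of flat points is relatively closed in $\Omega$.

\begin{theorem}\label{char}
Let $\Omega$ be arbitrary, $m\ge2$ and $1\le p<\infty$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] Inequality \eqref{hom} holds for $k=1$ and $q=p$, with some locally Lipschitz function comparable with $\delta$ in place of $d$.
\item[\rm(b)] Inequality \eqref{hom} holds for all $k,q$ as in \eqref{par}, with the function $d$ of Theorem \ref{main}.
\item[\rm(c)] There is $C$ such that $\|u/\delta^m\|_{L^p(\Omega\setminus F,\delta^{p-1})}\le C\|\nabla^mu\|_{L^p(\Omega,\delta^{p-1})}$ for $u\in C_0^\infty(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
The thresholds in (i) and (ii) are exact for all $m$ and $k$. At $s=n-1$ and $s=n-2$, respectively, there are bounded domains where no choice of $d$ works (Proposition \ref{sharp}). The threshold in (iii) cannot be lowered if $(n-1)(\frac1p-\frac1q)<1$, which is always the case when $k=m-1$. We make no claim on its optimality for larger $q$, nor on the endpoint $s=n-1-p>0$. In the plane, condition (ii) is also necessary for \eqref{hom} (Proposition \ref{plane}).
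\end{remark}

\begin{remark}
One cannot take $d=\delta$ in Theorem \ref{main}. For $k\ge2$ the function $\delta$ need not have enough derivatives. For $k=1$ the inequality with $\delta$ can fail even in a domain of class $C^1$ (Proposition \ref{true}).
\end{remark}

No flattening of the boundary enters the proofs. On each Whitney ball we approximate $u$ by a polynomial, which nearly vanishes on an accessible part of $\partial\Omega$. This forces it to be close to $c\,\ell^{m-1}$, where $\{\ell=0\}$ is the hyperplane that best fits that part. The function $d$ is obtained by gluing the functions $\ell$. The gluing errors need not be summable, but they occur only multiplied by $c$, and these products are controlled by $\nabla^mu$.

Accessible parts of the boundary were used for Hardy inequalities in \cite{KL}, and our scale-by-scale construction is in the spirit of \cite{KNN,Az,GK}. Best approximating planes go back to Jones \cite{Jo} and to David and Semmes \cite{DS}. Regularized distances adapted to the flatness of a set were used, for other purposes, in \cite{DFM}.

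\section{Inequalities in arbitrary open sets}\label{arb}

For $u\in C_0^\infty(\Omega)$, put
\[
\mathcal E(u)=\|\nabla^mu\|_{L^p(\Omega,\delta^{p-1})},\qquad
\mathcal R(u)=\|u/\delta^m\|_{L^p(\Omega\setminus F,\delta^{p-1})}.
\]
In this section we prove the following two-sided estimate, which contains Theorem \ref{char}.

\begin{theorem}\label{two}
Every open set $\Omega$ has a regularized distance $d$, depending only on $\Omega$, such that $\delta/3\le d\le5\delta$, $|\nabla^jd|\le C(n,j)\delta^{1-j}$, and
\begin{equation}\label{upper}
\|\nabla^k(u/d^{m-k})\|_{L^q(\Omega,\delta^{r_0})}\le C(n,m,p,q)\big(\mathcal E(u)+\mathcal R(u)\big)
\end{equation}
for all parameters as in \eqref{par} and all $u\in C_0^\infty(\Omega)$. Conversely, if $D$ is locally Lipschitz and $\delta/A\le D\le A\delta$, then
\begin{equation}\label{lower}
\mathcal R(u)\le C(n,m,p,A)\big(\mathcal E(u)+\|\nabla(u/D^{m-1})\|_{L^p(\Omega,\delta^{p-1})}\big).
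\end{equation}
\end{theorem}

We first discretize. Let $X\subset\Omega$ be a maximal set such that the balls $B(x,\delta(x)/40)$, $x\in X$, are disjoint. Put $B_x=B(x,\delta(x)/8)$ and $B_x^*=B(x,\delta(x)/2)$. The balls $\frac12B_x$ cover $\Omega$, the balls $B_x^*$ have bounded overlap, and $\frac78\delta(x)\le\delta\le\frac98\delta(x)$ in $B_x$. Moreover, $B_y\subset B_x^*$ if $B_y$ meets $B_x$. Fix a nonnegative partition of unity $\phi_x\in C_0^\infty(B_x)$ with $|\nabla^j\phi_x|\le C(n,j)\delta(x)^{-j}$ and $\phi_x\ge c(n)$ in $\frac12B_x$.

Comparing volumes gives the following \emph{packing bound}: for $R\ge t$, at most $C(R/t)^j$ points $x\in X$ with $\delta(x)\approx t$ lie in a ball of radius $R$ and within distance $O(t)$ of a given $j$-dimensional plane.

For $K\ge4$, let $U_K(x)$ be the component containing $x$ of the set
\[
\{z\in B(x,K\delta(x)):\delta(z)>\delta(x)/K\},
\]
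and let $X_K(x)=\{y\in X:B_y\cap U_K(x)\ne\emptyset\}$. For a sequence $f=(f_x)_{x\in X}$, set
\[
[f]_q=\Big(\sum_{x\in X}\delta(x)^{(n-1)q/p}|f_x|^q\Big)^{1/q},\qquad [f]=[f]_p,\qquad (S_Kf)_x=\sum_{y\in X_K(x)}f_y .
\]
Then $[f]_q\le[f]$ and, by the packing bound, $[S_Kf]\le C_K[f]$. Both facts will be used without mention.

Fix $u\in C_0^\infty(\Omega)$. Let $P_x$ be the polynomial of degree at most $m-1$ such that $\int_{B_x^*}\nabla^j(u-P_x)=0$ for $j\le m-1$. Write $\|P\|_x=\delta(x)^{1-m}\sup_{B_x}|P|$, and
\[
a_x=\|P_x\|_x,\qquad \alpha_x=|\nabla^{m-1}P_x|,\qquad e_x=\delta(x)^{1-n/p}\|\nabla^mu\|_{L^p(B_x^*)}.
\]
These sequences have finite support, $\alpha\le Ca$, and $[e]\le C\mathcal E(u)$. The Poincar\'e inequality gives
\begin{equation}\label{poinc}
\|\nabla^j(u-P_x)\|_{L^p(B_x^*)}\le C\delta(x)^{m-1-j+n/p}e_x,\qquad 0\le j\le m.
\end{equation}
Hence $\|P_x-P_y\|_x\le C(e_x+e_y)$ if $B_x$ meets $B_y$. Since $U_K(x)$ is connected, it follows that
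\begin{equation}\label{chain}
|\alpha_x-\alpha_y|+\|P_x-P_y\|_x\le C_K(S_Ke)_x\qquad\text{for }y\in X_K(x).
\end{equation}

The first lemma is an absorption device.

\begin{lemma}\label{absorb}
Let $Y'\subset Y\subset X$, and let $\pi:Y'\to Y$ satisfy
\[
\sum_{x:\,\pi(x)=y}\big(\delta(x)/\delta(y)\big)^{(n-1)q/p}\le2^{-q}\qquad\text{for }y\in Y.
\]
Let $w,f$ be nonnegative sequences, with $w$ finitely supported. If $w_x\le w_{\pi(x)}+f_x$ on $Y'$ and $w_x\le f_x$ on $Y\setminus Y'$, then $[w\one_Y]_q\le2[f]_q$.
\end{lemma}

\begin{proof}
We have $[w\one_Y]_q\le[(w\circ\pi)\one_{Y'}]_q+[f]_q\le\frac12[w\one_Y]_q+[f]_q$.
\end{proof}

Next we describe a way to descend towards the boundary. Given $\rho\in(0,1/10]$, call $y$ a \emph{child} of $x\in X$ if
\[
y\in X_{2/\rho}(x),\qquad |y-x|\le3\delta(x),\qquad \tfrac12\rho\delta(x)\le\delta(y)\le2\rho\delta(x).
\]
By the packing bound, each $y$ is a child of at most $C(n)$ points.

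\begin{lemma}\label{children}
{\rm(a)} If $\varepsilon\le\rho/10$ and $B_x$ meets $F$, then $x$ has at least $c(n)\rho^{1-n}$ children.

{\rm(b)} If \eqref{thick} holds with $0\le s<n-1$, then every $x\in X$ has at least $c(n,s,\kappa)\rho^{-s}$ children.
\end{lemma}

\begin{proof}
(a) Let $z\in B_x\cap F$, let $\ell$ be as in \eqref{flat}, and scale so that $\delta(z)=1$. Then $\frac89\le\delta(x)\le\frac87$. The convex set $\{\ell\ge\rho\}\cap B(z,2)$ contains $z$, and $\delta\ge0.9\rho$ on it. Thus it lies in $U_{2/\rho}(x)$. On the disc $\{\ell=\rho\}\cap B(z,2)$ we have $0.9\rho\le\delta\le1.1\rho$. Every $y$ whose ball $B_y$ meets this disc is therefore a child of $x$. At least $c\rho^{1-n}$ such balls are needed to cover the disc.

(b) Let $\delta(x)=1$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there is a probability measure $\omega$ on $\overline B(x,2)\setminus\Omega$ which gives mass at most $Ct^s/\kappa$ to any ball of radius $t$. (For $s=0$, take a Dirac mass.) Let $z\in B_x$ and $\xi\in\operatorname{supp}\omega$. The first point of the segment $[z,\xi]$ where $\delta=\rho$ belongs to $B_y$ for some child $y$. For fixed $y$ and $\xi$, the points $z\in B_x$ such that $[z,\xi]$ meets $B_y$ lie in a truncated cone of measure at most $C\min\{1,\rho/|\xi-y|\}^{n-1}$. Since $s<n-1$, the integral of this quantity with respect to $\omega$ is at most $C\rho^s$. So $|B_x|$ is at most $C\rho^s$ times the number of children.
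\end{proof}

Given $N>0$, let $T$ be the set of points of $X$ with fewer than $N$ children. Starting at $x$, jump repeatedly to a child chosen uniformly at random, and stop on reaching $T$. The lengths of the jumps decay geometrically. Let $\mu_x$ be the law of the final or limit position. It is a probability measure on $\overline B(x,4\delta(x))$. For $x\notin T$, it is the average of the measures $\mu_y$ over the children $y$ of $x$. Define
\[
g_x(P)=\sum_{j=0}^{m-2}\delta(x)^{j+1-m}\int|\nabla^jP|\,d\mu_x,\qquad g_x=g_x(P_x).
\]
Let $P$ have degree at most $m-1$. Estimating $\nabla^{m-2}P,\dots,P$ in turn on $\overline B(x,4\delta(x))$, we get
\begin{equation}\label{down}
\|P\|_x\le C\big(|\nabla^{m-1}P|+g_x(P)\big);\qquad\text{in particular, }a\le C(\alpha+g).
\end{equation}

\begin{lemma}\label{planes}
There is $\Lambda=\Lambda(n)$ such that the following holds, with $C=C(n,m,p,\rho)$.

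{\rm(a)} If $N\ge\Lambda(4\rho)^p\rho^{1-n}$, then $[g]\le C([e]+[a\one_T])$.

{\rm(b)} If $N=4\Lambda\rho^{2-n}$, there are affine functions $\ell_x$, independent of $u,m,p$, such that
\begin{equation}\label{norm}
|\nabla\ell_x|=1,\qquad 0\le\ell_x(x)\le4\delta(x),
\end{equation}
and such that the sequence
\begin{equation}\label{h}
h_x=\min_{c\in\R}\|P_x-c\,\ell_x^{m-1}\|_x
\end{equation}
satisfies $[h]\le C([e]+[a\one_T])$.
\end{lemma}

\begin{proof}
(a) On $T$ we have $g\le Ca$. For $x\notin T$, let $\bar g_x$ be the average of $g_y$ over the children of $x$. For a child $y$ and $j\le m-2$, one has $(\delta(y)/\delta(x))^{m-1-j}\le2\rho$. Hence, by \eqref{chain},
\[
g_x\le2\rho\,\bar g_x+C(S_{2/\rho}e)_x .
\]
By Jensen's inequality and the bound on the number of parents,
\[
[2\rho\,\bar g\one_{X\setminus T}]^p\le C(n)(2\rho)^p\rho^{1-n}N^{-1}[g]^p\le2^{-p}[g]^p
\]
if $\Lambda$ is large. Since $[g]<\infty$, the claim follows.

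(b) Part (a) applies for every $p$, because $4\rho<1$. For $x\in T$, choose any $\ell_x$ satisfying \eqref{norm}, and note that $h_x\le a_x$. It remains to arrange that $h_x\le Cg_x$ for $x\notin T$. We may assume $\delta(x)=1$.

Let $V$ be a plane of dimension $n-2$. At most $C(n)\rho^{2-n}$ children of $x$ are within distance $9\rho$ of $V$, and this number is at most $N/2$ if $\Lambda$ is large. For every other child $y$, the support of $\mu_y$ is at distance at least $\rho$ from $V$. Thus
\begin{equation}\label{spread}
\int\dist(\cdot,V)\,d\mu_x\ge\rho/2 .
\end{equation}
Let $\ell=\ell_x$ minimize $\int|\ell|\,d\mu_x$ among affine functions with unit gradient. It vanishes somewhere in $\overline B(x,4)$, since otherwise adding a constant would decrease the integral. So \eqref{norm} holds after a possible change of sign. Put $\nu=\nabla\ell$. If $\ell'$ is affine with unit gradient orthogonal to $\nu$, then \eqref{spread} and minimality give
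\[
\rho/2\le\int(|\ell|+|\ell'|)\,d\mu_x\le2\int|\ell'|\,d\mu_x .
\]
Any affine function can be written as $f=(\partial_\nu f)\ell+f'$ with $\nabla f'\perp\nu$. We infer that
\begin{equation}\label{aff}
|\partial_\nu f|\int|\ell|\,d\mu_x\le\int|f|\,d\mu_x,\qquad
\frac\rho4|\nabla f'|\le\int|f'|\,d\mu_x\le2\int|f|\,d\mu_x .
\end{equation}
Apply \eqref{aff} to the derivatives of $P_x$ of order $m-2$, in an orthonormal frame containing $\nu$. With $c=\partial_\nu^{m-1}P_x/(m-1)!$ and $Q=P_x-c\,\ell^{m-1}$, we find
\[
|c|\int|\ell|\,d\mu_x\le Cg_x,\qquad |\nabla^{m-1}Q|\le Cg_x .
\]
For $j\le m-2$ we have $|\nabla^j\ell^{m-1}|\le C|\ell|$ on $\overline B(x,4)$. Hence $g_x(Q)\le Cg_x$, and \eqref{down} yields $\|Q\|_x\le Cg_x$.
\end{proof}

Consider now any family $\{\ell_x\}$ satisfying \eqref{norm}. Define $h$ by \eqref{h}, and set
\begin{gather*}
b_{K,x}=\frac1{\delta(x)}\max_{y\in X_K(x)}\ \min_\pm\ \sup_{B(x,K\delta(x))}|\ell_x\pm\ell_y|,\\
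G_K=\{x\in X:b_{K,x}\le1/K\},\qquad Z=\{x\in X:\ell_x(x)<\delta(x)/2\}.
\end{gather*}
Note that $b_K\le C_K$, and that $|\ell_y|\le5\delta$ in $B_y$. Consequently,
\begin{equation}\label{six}
|\ell_x|\le6\delta\quad\text{in }U_K(x),\qquad\text{for }x\in G_K.
\end{equation}
The cancellation takes place in the next lemma.

\begin{lemma}\label{glue}
For any family satisfying \eqref{norm},
\begin{equation}\label{ab}
a\,b_K+a\one_{X\setminus G_K}\le C_KS_K(e+h).
\end{equation}
Moreover, the family determines a regularized distance $d$, obeying the pointwise bounds of Theorem \ref{two}, such that
\begin{equation}\label{glued}
\|\nabla^k(u/d^{m-k})\|_{L^q(\Omega,\delta^{r_0})}\le C[e+h+a\one_Z].
\end{equation}
\end{lemma}

\begin{proof}
Let $c_x$ attain the minimum in \eqref{h}. Assume $\delta(x)=1$, let $y\in X_K(x)$, and put $\eta=(S_K(e+h))_x$. By \eqref{chain}, $\|c_x\ell_x^{m-1}-c_y\ell_y^{m-1}\|_x\le C_K\eta$. Differentiating $m-2$ times in the direction $\nabla\ell_x$, we get
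\[
|c_x\ell_x-c'\ell_y|\le C_K\eta\quad\text{in }B(x,K)
\]
for some $c'\in\R$. Comparing gradients gives $\big||c_x|-|c'|\big|\le C_K\eta$. Hence $|c_x|b_{K,x}\le C_K\eta$. Since $a_x\le C|c_x|+h_x$, and $b_K>1/K$ off $G_K$, inequality \eqref{ab} follows.

To prove \eqref{glued}, replace $\ell_x$ by $\ell_x+\delta(x)$ for $x\in Z$. This preserves \eqref{norm} and increases $h$ by at most $a\one_Z$. We may thus assume that $Z=\emptyset$. Then $\delta/3\le\ell_x\le5\delta$ in $B_x$, and
\[
d=\sum_{x\in X}\phi_x\ell_x
\]
has the required pointwise bounds.

Again let $\delta(x)=1$. If $B_y$ meets $B_x$, then $\ell_x+\ell_y\ge3/8$ at a common point. So $\sup_{B(x,4)}|\ell_x-\ell_y|\le Cb_{4,x}$, whichever sign attains the minimum in the definition of $b_{4,x}$. Therefore $\|d-\ell_x\|_{C^m(B_x)}\le Cb_{4,x}$. In $B_x$,
\[
\frac u{d^{m-k}}-c_x\ell_x^{k-1}=\frac{u-c_x\ell_x^{m-1}}{d^{m-k}}+c_x\ell_x^{m-1}\big(d^{k-m}-\ell_x^{k-m}\big).
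\]
By \eqref{poinc}, the norm of the right-hand side in $W^{m,p}(B_x)$ is at most $C(e_x+h_x+|c_x|b_{4,x})$. Now $\nabla^k\ell_x^{k-1}=0$, and $W^{m,p}(B_x)$ embeds in $W^{k,q}(B_x)$. Scaling back, we obtain
\[
\int_{B_x}|\nabla^k(u/d^{m-k})|^q\delta^{r_0}\le C\delta(x)^{(n-1)q/p}\big(S_4(e+h)\big)_x^q .
\]
Summing over $x$ gives \eqref{glued}.
\end{proof}

The last lemma draws geometric consequences from \eqref{six}.

\begin{lemma}\label{geo}
Let $K\ge30$ and $x\in X$. Let $\ell$ be affine with unit gradient $\nu$, and assume that $\ell(x)\ge0$ and $|\ell|\le6\delta$ in $U_K(x)$. Then
\begin{equation}\label{ray}
x+t\delta(x)\nu\in U_K(x),\qquad \delta\big(x+t\delta(x)\nu\big)\ge\frac{1+|t|}{27}\,\delta(x)
\end{equation}
for $0\le t<K$. If also $\ell(x)<\delta(x)/2$, then \eqref{ray} holds for $|t|<K$, and
\begin{equation}\label{slab}
|\ell|\le6\max\{\delta,\delta(x)/K\}\qquad\text{in }B(x,K\delta(x)).
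\end{equation}
\end{lemma}

\begin{proof}
Let $\delta(x)=1$. On $\partial U_K(x)\cap B(x,K)$ we have $\delta=1/K$, hence $|\ell|\le6/K$. So each of the convex sets $W^\pm=\{\pm\ell>6/K\}\cap B(x,K)$ is contained in $U_K(x)$ as soon as it meets it. The points $x\pm\frac34\nu$ belong to $U_K(x)$. The first lies in $W^+$, and the second lies in $W^-$ if $\ell(x)<1/2$. This proves \eqref{slab}. For \eqref{ray}, use $\delta\ge1-|t|$ if $|t|\le\frac{13}{14}$, and $\delta\ge|\ell|/6\ge(|t|-\frac12)/6$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Fix $\rho=\rho(n)\le1/10$ so that the number in Lemma \ref{children}(a) is at least $N=4\Lambda\rho^{2-n}$. Set $\varepsilon=\rho/10$ and $K=1/\varepsilon$. Let $\{\ell_x\}$ be given by Lemma \ref{planes}(b), and $d$ by Lemma \ref{glue}. Put $X_0=\{x\in X:B_x\cap F=\emptyset\}$. Then $T\subset X_0$, and \eqref{poinc} gives
\[
[a\one_{X_0}]\le C(\mathcal R(u)+[e]).
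\]
We claim that $Z\cap G_K\subset X_0$ as well. Suppose that $x\in Z\cap G_K$ and $z\in B_x\cap F$. Take $\ell$ as in \eqref{flat}, and scale so that $\delta(z)=1$. On the disc $\{\ell=0\}\cap B(z,2)$, which has radius $\sqrt3$, we have $\delta\le\varepsilon$. Hence $|\ell_x|\le7\varepsilon$ there, by \eqref{slab}. The component of $\nabla\ell_x$ along the disc thus has length at most $5\varepsilon$, and so $|\ell_x(z)|\ge1-12\varepsilon\ge0.88$. On the other hand, $|\ell_x(z)|\le\frac58\delta(x)\le\frac57$, because $x\in Z$. This proves the claim. Inequality \eqref{upper} now follows from Lemma \ref{planes}(b), \eqref{ab} and \eqref{glued}.

We turn to \eqref{lower}. Let $v=u/D^{m-1}$, let $v_x$ be its mean value on $B_x^*$, and put
\[
f_x=e_x+\delta(x)^{1-n/p}\|\nabla v\|_{L^p(B_x^*)},\qquad Y=\{x\in X:B_x\not\subset F\}.
\]
The right-hand side of \eqref{lower} controls $[f]$. By the Poincar\'e inequality, $\mathcal R(u)\le C([v\one_Y]+[f])$. So it suffices to show that $[v\one_Y]\le C[f]$. Arguing as for \eqref{chain}, we have $|v_x-v_y|\le C_K(S_Kf)_x$ for any $K\geq4$ and $y\in X_K(x)$, and
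\begin{equation}\label{PD}
\|P_x-v_xD^{m-1}\|_{L^p(U_K(x))}\le C_K\delta(x)^{m-1+n/p}(S_Kf)_x .
\end{equation}

\emph{Claim.} Given $M\ge100$, there are $K\ge2M$ and $\eta>0$, depending only on $M,n,m,p,A$, with the following property. If $x\in Y$ and $(S_Kf)_x<\eta|v_x|$, then there is a plane $V$ of dimension at most $n-2$ such that
\begin{equation}\label{nearV}
|\delta-\dist(\cdot,V)|\le\delta(x)/10\qquad\text{in }B(x,10M\delta(x)).
\end{equation}

Suppose not. Take counterexamples, in varying open sets, with $K_i\to\infty$ and $\eta_iC_{K_i}\to0$. Normalize them so that $x=0$, $\delta_i(0)=1$ and $v_x=1$. Along a subsequence, $\delta_i$ converges locally uniformly to the distance $\delta_\infty$ from a nonempty closed set. Let $U$ be the component of $\{\delta_\infty>0\}$ containing $0$. Every compact subset of $U$ eventually lies in $U_{K_i}(0)$. By \eqref{PD}, a subsequence of the polynomials converges to a polynomial $P$ of degree at most $m-1$ such that
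\[
(\delta_\infty/A)^{m-1}\le P\le(A\delta_\infty)^{m-1}\qquad\text{in }U.
\]
Equivalence of norms for polynomials on the balls $B(z,\delta_\infty(z))$ gives $|\nabla^jP|\le C\delta_\infty^{m-1-j}$ in $U$. Hence $\partial U$ is contained in
\[
V=\{\xi:\nabla^jP(\xi)=0\text{ for }0\le j\le m-2\}.
\]
A point $\xi$ lies in $V$ exactly when $P(\xi+\cdot)$ equals the homogeneous part of $P$ of degree $m-1$. Thus $V$ is a translate of the linear space of translations leaving $P$ invariant. Since $V\cap U=\emptyset$, the set $U$ is a component of $\R^n\setminus V$, and $\delta_\infty=\dist(\cdot,V)$ in $\overline U$. If $V$ were a hyperplane, all points of $B(0,1/8)$ would be flat for large $i$, contrary to $x\in Y$. So $\dim V\le n-2$, $\overline U=\R^n$, and \eqref{nearV} holds for large $i$. This proves the Claim.

Let $Y'=\{x\in Y:(S_Kf)_x<\eta|v_x|\}$, and let $x\in Y'$. Move from $x$ directly away from $V$, by the length $M\delta(x)$, to a point $z$. By \eqref{nearV}, $z\in U_K(x)$. Take a vector $w$ of length $\frac12\dist(z,V)$, orthogonal to $V$ and to $z-x$. Then
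\[
\delta(z+w)+\delta(z-w)-2\delta(z)\ge(\sqrt5-2)\dist(z,V)-0.4\,\delta(x)>2\varepsilon\delta(z).
\]
So $z\notin F$. Choose $\pi(x)=y$ with $z\in B_y$. Then $y\in Y\cap X_K(x)$, and $0.8M\le\delta(y)/\delta(x)\le1.2M$.

Any other point $x'$ with $\pi(x')=y$ lies in $B(x,4M\delta(x))$ and has $\frac12\le\delta(x')/\delta(x)\le2$. By \eqref{nearV}, it is within distance $3\delta(x)$ of $V$. There are at most $C(n)M^{n-2}$ such points, so that
\[
\sum_{\pi(x')=y}\big(\delta(x')/\delta(y)\big)^{n-1}\le C(n)/M .
\]
For $M$ large, Lemma \ref{absorb} with $q=p$ applies to the sequences $|v_x|$ and $CS_Kf$. It gives $[v\one_Y]\le C[f]$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the function of Theorem \ref{two}. In case (iv), every circle centered at $x\in\Omega$ with radius at least $\delta(x)$ meets the complement. So \eqref{thick} holds with $s=1$ and $\kappa=1/2$. In particular, (iv) with $q>p$ is contained in (iii).

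In all cases, \eqref{thick} holds with some exponent $s'\in[0,n-1)$ such that $s'>n-1-p$. By Lemma \ref{children}(b), for $\rho$ small we can apply Lemma \ref{planes}(a) with $T=\emptyset$. Thus
\begin{equation}\label{ag}
[g]\le C[e],\qquad a\le C(\alpha+g).
\end{equation}
By the Leibniz rule, \eqref{poinc} and the Sobolev embedding on each $B_x$,
\begin{equation}\label{leib}
\|\nabla^j(u/d^{m-k})\|_{L^q(\Omega,\delta^{r_0})}\le C[\delta^{k-j}(a+e)]_q,\qquad 0\le j\le k .
\end{equation}
Since $\nabla^{m-1}P_x$ is the mean of $\nabla^{m-1}u$ on $B_x^*$, we have $[\delta\alpha]\le C\|\nabla^{m-1}u\|_{L^p(\Omega,\delta^{p-1})}$. If $\Omega$ is bounded, \eqref{ag} then gives
\begin{equation}\label{da}
[\delta(a+e)]\le C\|u\|_{W^{m,p}(\Omega,\delta^{p-1})}.
\end{equation}
This bounds \eqref{leib} for $j<k$. Hence \eqref{full} follows from \eqref{hom}, the bound $d^r\le Cd^{r_0}$, and density. It remains to prove \eqref{hom}.

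\medskip
\emph{Case} (iii). By \eqref{ag} and \eqref{leib}, it is enough to show that $[\alpha]_q\le C[e+g]$. Let $M$ be large, and let $K=C_0M$ with $C_0$ a large absolute constant.

If $\alpha_x>0$, choose a derivative of $P_x$ of order $m-2$ whose gradient has length at least $c\alpha_x$. Let $\ell$ be a multiple of it with $|\nabla\ell|=1$ and $\ell(x)\ge0$. By \eqref{chain},
\[
\alpha_x\int|\ell|\,d\mu_y\le C_K\delta(x)\big(S_K(e+g)\big)_x\qquad\text{for }y\in X_K(x).
\]
Let $Y'$ be the set where $\alpha>KC_KS_K(e+g)$, and let $x\in Y'$. For each $y\in X_K(x)$, we have $|\ell|\le\delta(x)/K$ at some point of $\overline B(y,4\delta(y))$. Hence $|\ell|\le6\delta$ in $U_K(x)$, and \eqref{ray} applies. Choose $\pi(x)=y$ with $x+M\delta(x)\nabla\ell\in B_y$. Then $y\in X_K(x)$ and $\delta(y)\approx M\delta(x)$, with absolute constants.

Suppose that $\pi(x')=y$ too. Then $\delta(x')\approx\delta(x)$. The segments leading from $x$ and $x'$ to $B_y$, together with $B_y$, form a connected subset of $B(x,CM\delta(x))$ on which $\delta\ge\delta(x)/C$, with $C$ absolute. So $x'\in U_K(x)$ if $C_0$ is large, and therefore $|\ell(x')|\le6\delta(x')$. By the packing bound, there are at most $C(n)M^{n-1}$ such points $x'$. The sum in Lemma \ref{absorb} is thus at most $CM^{(n-1)(1-q/p)}$, which is small for large $M$. That lemma, with $Y=X$, and \eqref{chain} yield $[\alpha]_q\le C[e+g]$.

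\medskip
From now on, $q=p$. In cases (i), (ii) and (iv) we may take $s'\in(n-2,n-1)$. For $\rho$ small, Lemma \ref{planes}(b) then applies with $T=\emptyset$. It gives a new family $\{\ell_x\}$ with $[h]\le C[e]$, to which $b_K$, $G_K$ and $Z$ will now refer. By \eqref{ab},
\begin{equation}\label{ctrl}
[a\,b_K]+[a\one_{X\setminus G_K}]\le C_K[e].
\end{equation}
We shall prove that
\begin{equation}\label{goal}
[\alpha\one_Z]\le C[e].
\end{equation}
This suffices. Indeed, by \eqref{ag} and \eqref{glued}, it gives \eqref{hom} with $k=1$ for the regularized distance built from the new family. Then \eqref{lower} yields $\mathcal R(u)\le C\mathcal E(u)$, and \eqref{upper} yields \eqref{hom} for $d$.

\medskip
\emph{Case} (i). If $x\in Z\cap G_K$, then by \eqref{slab} the set $\overline B(x,2\delta(x))\setminus\Omega$ lies in the slab $\{|\ell_x|\le6\delta(x)/K\}$. Its $s$-content is therefore at most $CK^{n-1-s}\delta(x)^s$. For large $K$ this contradicts \eqref{thick}. So $Z\cap G_K=\emptyset$, and \eqref{goal} follows from \eqref{ctrl}.

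\medskip
\emph{Case} (ii). As is customary for Hardy inequalities in $L^1$, we integrate by parts against a bounded vector field. Let $\psi$ be smooth, odd and nondecreasing, with $\psi'=1$ in $[-\frac57,\frac57]$ and $\psi'=0$ outside $[-\frac34,\frac34]$. Set
\[
W_x=\psi(\ell_x/\delta)\nabla\ell_x,\qquad W=\sum_{x\in X}\phi_xW_x .
\]
The field $W$ is bounded and locally Lipschitz in $\Omega$. Almost everywhere,
\[
\operatorname{div}W_x=\frac{\psi'(\ell_x/\delta)}\delta\Big(1-\frac{\ell_x}\delta\,\nabla\ell_x\cdot\nabla\delta\Big)\ge\frac{\psi'(\ell_x/\delta)}{4\delta}\ge0 .
\]
If $x\in Z$, then $|\ell_x|\le\frac57\delta$ in $B_x$, so $\operatorname{div}W_x\ge1/(4\delta)$ there. The field $W_x$ does not change when $\ell_x$ is replaced by $-\ell_x$. Hence, in $B_x$,
\[
\Big|\sum_y\nabla\phi_y\cdot W_y\Big|=\Big|\sum_y\nabla\phi_y\cdot(W_y-W_x)\Big|\le Cb_{4,x}/\delta(x).
\]
Multiply $\operatorname{div}W$ by $w=|\nabla^{m-1}u|$ and integrate by parts. We obtain
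\[
\sum_{x\in Z}\int\frac{\phi_xw}\delta\le C\int_\Omega|\nabla^mu|+C\sum_{x\in X}\frac{b_{4,x}}{\delta(x)}\int_{B_x}w .
\]
By \eqref{poinc}, the mean of $|w-\alpha_x|$ on $B_x$ is at most $Ce_x$. Since $p=1$, we deduce that $[\alpha\one_Z]\le C[e+a\,b_4]$. Now \eqref{goal} follows from \eqref{ctrl}.

\medskip
\emph{Case} (iv). Let $M\ge40$ be a constant to be chosen in terms of $p$. Set $L=10^4M$ and $K=2L$. For $x\in Z\cap G_K$, the line through $x$ with direction $\nabla\ell_x$ cuts $B(x,M\delta(x))$ into two open half-discs. Call $x$ a \emph{gap} if both of them meet $\R^2\setminus\Omega$, and a \emph{tip} otherwise.

We first deal with gaps. For $y\in G_K$, choose $\sigma(y)\in X$ whose ball contains $y+80\delta(y)\nabla\ell_y$. By \eqref{ray}, $\sigma(y)\in X_K(y)$ and $2\le\delta(\sigma(y))/\delta(y)\le100$. Moreover, $y$ is joined to $\sigma(y)$ by a polygonal path of length at most $100\delta(y)$ on which $\delta\ge\delta(y)/27$.

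Given a gap $x$, let $J_x$ be the segment with endpoints $x\pm L\delta(x)\nabla\ell_x$. It lies in $U_K(x)$, by \eqref{ray}. Choose $x^\pm\in X$ whose balls contain its endpoints. Follow each of the two orbits $x^\pm,\sigma(x^\pm),\sigma^2(x^\pm),\dots$ up to and including its first point outside $G_K$, or forever if there is none. The associated paths extend $J_x$ at both ends to a polygonal path $\gamma_x\subset\Omega$, and
\begin{equation}\label{outer}
\delta\ge10M\delta(x)\qquad\text{on both extensions.}
\end{equation}
Let $\Gamma_x$ be the orbit along which the supremum of $\delta$ is smaller (either one in case of equality). Since $\alpha$ has finite support, \eqref{chain} gives
\begin{equation}\label{tele}
\alpha_x\le f_x+\sum_{z\in\Gamma_x}f_z,\qquad\text{where }f=C_KS_Ke+\alpha\one_{X\setminus G_K}.
\end{equation}
By \eqref{ctrl}, $[f]\le C[e]$.

We claim that, for $z\in X$ and each integer $i\ge0$, at most $C_M$ gaps $x$ satisfy
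\begin{equation}\label{count}
z\in\Gamma_x,\qquad 2^{-i-1}<\delta(x)/\delta(z)\le2^{-i}.
\end{equation}
For such a gap, the other orbit has a first point $z'$ with $\delta(z')\ge\delta(z)$. Since $\delta(x^+)\approx\delta(x^-)\approx L\delta(x)$, and $\delta$ grows geometrically along orbits, we have $\delta(z')+|z'-z|\le C\delta(z)$. This leaves a bounded number of choices for $z'$. By the packing bound, it is enough to show that two gaps $x,x'$ satisfying \eqref{count}, with the same $z'$, obey $|x-x'|\le3L\delta(x)$.

Assume the contrary. Let $I$ be a segment joining two points of $\R^2\setminus\Omega$, one in each half-disc of $x$. Then $\delta\le M\delta(x)$ on $I$. By \eqref{outer}, $I$ misses the extensions in $\gamma_x$ and $\gamma_{x'}$. It also misses $J_{x'}$, whereas it crosses $J_x$ exactly once, transversally. The portions of $\gamma_x$ and $\gamma_{x'}$ between $z$ and $z'$ thus form a closed curve in $\Omega$ whose winding numbers about the endpoints of $I$ differ by one. As $\Omega$ is simply connected, both winding numbers vanish. This contradiction proves the claim.

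For given $x$ and $i$, at most one $z$ satisfies \eqref{count}. Hence \eqref{tele}, the claim and Minkowski's inequality give
\begin{equation}\label{gaps}
[\alpha\one_{\{\text{gaps}\}}]\le[f]+\sum_{i\ge0}(C_M2^{-i})^{1/p}[f]\le C[e].
\end{equation}

Now let $x$ be a tip. Let $\tau$ be a unit vector orthogonal to $\nabla\ell_x$ and pointing into a half-disc contained in $\Omega$. Put $z=x+\frac M2\delta(x)\tau$. For $w\in[x,z]$ we have $\delta(w)\ge|w-x|$, and hence also $\delta(w)\ge\delta(x)/2$. Choose $\pi(x)=y$ with $z\in B_y$. Then $y\in X_K(x)$ and $0.4M\le\delta(y)/\delta(x)\le0.6M$. Since $x\in Z\cap G_K$, we have $|\ell_y|\le\delta(x)$ on $[x,z]$. Thus $\ell_y(y)\le\delta(x)+\delta(y)/8<\delta(y)/2$, that is, $y\in Z$.

Fix $y$, and put $t=3\delta(y)/M$. All the segments $[x,z]$ with $\pi(x)=y$ lie within distance $t$ of the line $\{\ell_y=0\}$, end in $B_y$, and have length at least $0.8\delta(y)$. Consider two such tips $x,x'$ whose projections on that line are on the same side of the projection of $y$, with that of $x'$ being the nearer. Then some $w\in[x,z]$ has the same projection as $x'$, so $|w-x'|\le2t$. It follows that $|w-x|\le\delta(w)\le3t$, and so $|x-x'|\le5t$. By the packing bound, the number of tips with $\pi(x)=y$ is at most an absolute constant. Consequently,
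\[
\sum_{\pi(x)=y}\delta(x)/\delta(y)\le C/M.
\]
Choose $M$ so that this is at most $2^{-p}$. Apply Lemma \ref{absorb} to $\alpha$, with $Y=Z$ and $Y'$ the set of tips. Together with \eqref{chain}, \eqref{ctrl} and \eqref{gaps}, it gives \eqref{goal}.
\end{proof}

\begin{remark}
In a smooth bounded domain, the proof also gives \eqref{full} for the function $d$ used in \cite{CI}. When $T=\emptyset$, the measures $\mu_x$ are carried by $\partial\Omega$. For $x$ near $\partial\Omega$, the first-order Taylor polynomial of $\delta$ at $x$ is $O(\delta(x)^2)$ on $\operatorname{supp}\mu_x$. By \eqref{aff}, it equals $\ell_x+O(\delta(x)^2)$ in $B_x$. The proof of \eqref{glued} then applies with $\delta(x)$ in place of $b_{4,x}$, and the resulting term $[\delta a]$ is bounded by \eqref{da}.
\end{remark}

The remaining results concern the sharpness of Theorem \ref{main}. The first two rely on a local lower bound, valid for any choice of the distance.

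\begin{lemma}\label{low}
Let $D\in W^{k,\infty}_{\rm loc}(\Omega)$ satisfy $\delta/A\le D\le A\delta$, and let $i\in\{m-2,m-1\}$. Let $z\in\Omega$ with $z_n=0$, and put $B=B\big(z,(1-\frac1{2A^2})\delta(z)\big)$. Then
\[
\int_B|\nabla^k(x_n^i/D^{m-k})|^q\delta^{r_0}\,dx\ge c(n,m,p,q,A)\,\delta(z)^{q(\frac{n-1}p+i+1-m)} .
\]
\end{lemma}

\begin{proof}
We may assume $z=0$ and $\delta(0)=1$, so that $\inf_B\delta=1/(2A^2)$. Suppose that the integral tends to $0$ along a sequence of open sets and functions $D$. Along a subsequence, the distance functions converge uniformly in $B$ to some $\delta_\infty$. By the Poincar\'e inequality, we may also assume that the uniformly bounded functions $x_n^i/D^{m-k}$ converge in $L^q(B)$ to a polynomial $Q$ of degree at most $k-1\le i$. Then
\[
(A\delta_\infty)^{k-m}\le Q/x_n^i\le(\delta_\infty/A)^{k-m}\qquad\text{a.e. in }B.
\]
So $x_n^i$ divides $Q$, and the quotient is a constant. It follows that $1\le\sup_B\delta_\infty\le A^2\inf_B\delta_\infty=1/2$, which is absurd.
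\end{proof}

\begin{proposition}\label{sharp}
Assume \eqref{par} and one of the following conditions:
\begin{itemize}
\item[\rm(a)] $q=p>1$ and $s=n-1$;
\item[\rm(b)] $(n-1)(\frac1p-\frac1q)<1$ and $0\le s<n-1-p$;
\item[\rm(c)] $q=p=1$ and $s=n-2$.
\end{itemize}
Then there is a bounded domain with $s$-thick complement in which both \eqref{hom} and \eqref{full}, with $r=r_0$, fail for every $d\in W^{k,\infty}_{\rm loc}(\Omega)$ comparable with $\delta$.
\end{proposition}

\begin{proof}
Let $H=\{x_n=0\}$ and $\mathbf e=(1,0,\dots,0)$. We shall use compact sets $E_j\subset H\cap\overline B(0,1)$ such that
\begin{equation}\label{cont}
\mathcal H^s_\infty(E_j\cap B(\xi,t))\ge ct^s\qquad\text{for }\xi\in E_j,\ 0<t\le1,
\end{equation}
uniformly in $j$. Put $z_j=(1-2^{-j})\mathbf e$, $t_j=2^{-j}/100$, and
\[
\Omega=B(0,1)\setminus\bigcup_{j\ge1}(z_j+t_jE_j).
\]
The complement of this domain is $s$-thick. Indeed, around a point of $z_j+t_jE_j$ one uses \eqref{cont} at scales up to $200t_j$, and the exterior of the unit ball at larger scales. In $B(z_j,2t_j)$, the function $\delta$ is the distance from $z_j+t_jE_j$. Inequality \eqref{hom} is invariant under dilations, and shrinking only reduces the relative size of the lower-order terms on the right of \eqref{full}.

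So we may work with $E=E_j$, $\delta=\dist(\cdot,E)$ and $u\in C_0^\infty(B(0,2)\setminus E)$. It suffices to show that, for each $A$, the ratio of
\[
\mathcal L=\int|\nabla^k(u/D^{m-k})|^q\delta^{r_0}\,dx
\]
to $\|u\|^q$ can be made arbitrarily large, uniformly in $D$ with $\delta/A\le D\le A\delta$. Here $\|u\|$ is the norm in $W^{m,p}$ with weight $\delta^{p-1}$. Let $\tilde\delta$ be the regularized distance of $\R^n\setminus E$ given by Theorem \ref{two}. Note that $|x_n|\le\delta$.

In cases (a) and (b), fix a compact Ahlfors $s$-regular set $E_*\subset H\cap\overline B(0,\frac14)$ containing $0$: a point, a self-similar Cantor set or a disc. For $\eta=2^{-j}$, let $E_j$ be the union of the sets $\eta(l+E_*)$ over $l\in\mathbb Z^n\cap H$ with $|\eta l|\le\frac12$. For $t\le C\eta$, \eqref{cont} follows from the regularity of $E_*$. For larger $t$, distribute a unit mass equally among the $\approx(t/\eta)^{n-1}$ copies contained in $B(\xi,t)$. A ball of radius $t'$ then has mass at most $C(t'/t)^s$, whence \eqref{cont}. At the $\approx\eta^{1-n}$ points $z=\eta(l+\mathbf e/2)$ we have $\eta/4\le\delta(z)\le\eta/2$. The corresponding balls of Lemma \ref{low} have bounded overlap.

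(a) Let $\zeta\in C_0^\infty(\frac12,2)$ be equal to $1$ near $1$, and let $u=x_n^{m-1}\zeta(\log\tilde\delta/\log\eta)$. For $\eta$ small, $u=x_n^{m-1}$ on all those balls, so $\mathcal L\ge c$. On the other hand, $|\nabla^mu|\le C/(\delta|\log\eta|)$, and $|\{\delta<t\}|\le Ct$ for $t\le1$. Hence
\[
\int|\nabla^mu|^p\delta^{p-1}\,dx\le C|\log\eta|^{1-p}.
\]
The lower-order derivatives are bounded, and their supports have measure $O(\eta^{1/2})$. Thus $\|u\|\to0$ as $\eta\to0$.

(b) Let $\chi\in C_0^\infty(B(0,2))$ be equal to $1$ in $B(0,1)$. Let $\zeta$ be smooth, equal to $0$ in $[0,1]$ and to $1$ in $[2,\infty)$. For $u=x_n^{m-2}\chi\,\zeta(\tilde\delta/t)$ we have
\begin{equation}\label{cut}
\|u\|^p\le C+Ct^{-p-1}|\{\delta\le6t\}|\le C+C_Et^{n-1-p-s}.
\end{equation}
This is bounded if $t$ is small enough in terms of $\eta$. For such small $t$, Lemma \ref{low} gives $\mathcal L\ge c\,\eta^{1-n+q(n-1-p)/p}$. The exponent is negative by assumption.

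(c) Take $E_j=\{x_{n-1}=x_n=0\}\cap\overline B(0,1)$ for all $j$, and $u$ as in (b). By \eqref{cut}, $\|u\|$ stays bounded as $t\to0$. For each dyadic $t'$ with $C_At\le t'\le1/8$, apply Lemma \ref{low} at $\approx(t')^{2-n}$ points of $H\cap B(0,\frac12)$ which are $t'$-separated and at distance $t'$ from $E$. Each $t'$ contributes at least a constant, and all the balls have bounded overlap. So $\mathcal L\ge c\log(1/t)$ for small $t$.
\end{proof}

\begin{proposition}\label{plane}
Assume \eqref{par} with $p=n-1$, and either $q>p$ or $n=2$. Then \eqref{hom} holds for some $d\in W^{k,\infty}_{\rm loc}(\Omega)$ comparable with $\delta$ if and only if the complement of $\Omega$ is $s$-thick for some $s>0$.
\end{proposition}

\begin{proof}
Sufficiency is part of Theorem \ref{main}. For necessity, suppose that $0\notin\Omega$ and $\{1<|x|<M\}\subset\Omega$, with $M$ large. Let $u=x_n^{m-2}\zeta$, where $\zeta$ is supported in $\{2\le|x|\le M/2\}$, equals $1$ in $\{3\le|x|\le M/3\}$, and satisfies $|\nabla^j\zeta|\le C|x|^{-j}$. Since $p=n-1$, we have $\mathcal E(u)\le C$. Lemma \ref{low}, applied at the points $2^j\mathbf e$, bounds the left-hand side of \eqref{hom} from below by $c(\log M)^{1/q}$. So \eqref{hom} gives an upper bound for $M$.

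By translation and dilation, there is $M$ such that every annulus $\{t<|x-\xi|<Mt\}$ with $\xi\notin\Omega$ meets $\R^n\setminus\Omega$. In other words, the complement is unbounded and uniformly perfect. Every ball centered on it then contains two well separated balls of proportional radius centered on it. The resulting Cantor construction gives \eqref{thick} for some $s>0$; see \cite{JV}.
\end{proof}

Finally, we show that the distance has to be regularized.

\begin{proposition}\label{true}
Let $n=m=2$, $k=1$ and $q=p>1$. There is a bounded domain of class $C^1$ in which \eqref{full} fails for $d=\delta$ and $r=p-1$.
\end{proposition}

\begin{proof}
For small $\gamma>0$, consider the domain $\{x_2>\gamma\cos x_1\}$. Let $\chi\in C_0^\infty(-2,2)$ be equal to $1$ in $[-1,1]$, and put
\[
w=x_2-\gamma\chi(x_2)\cos x_1,\qquad u=w\,\chi\big(N^{-1}\log w\big)\chi(x_1/R).
\]
We have $w\approx\delta$ and $|\nabla^2w|\le C\gamma\one_{\{x_2<2\}}$. Choosing first $N$ and then $R$ large, we get
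\[
\int|\nabla^2u|^p\delta^{p-1}\,dx\le CR(\gamma^p+N^{1-p})+C_NR^{1-p}\le C'R\gamma^p .
\]
Let $|x_1|<R$ and $2<x_2<1/(4\gamma)$. There $u=x_2$, provided $e^N\ge1/\gamma$. A boundary point $(\theta,\gamma\cos\theta)$ nearest to $x$ satisfies
\[
x_1-\theta=\gamma\sin\theta\,(x_2-\gamma\cos\theta).
\]
Hence $|x_1-\theta|\le\frac12$, and $|\partial_1\delta|\ge\frac\gamma2|\sin\theta|$ almost everywhere. If $x_1$ is within $\frac12$ of $\frac\pi2+\pi\mathbb Z$, then $|\sin\theta|\ge\frac12$, and so $|\partial_1(u/\delta)|\ge c\gamma/x_2$. Therefore
\[
\int|\nabla(u/\delta)|^p\delta^{p-1}\,dx\ge cR\gamma^p\log(1/\gamma).
\]
Now take $\gamma_j\to0$. Cut off each function $\gamma_j\cos x_1$ so far out that $\delta$ is unchanged on the support of the corresponding $u$. Insert sufficiently small dilates of these graphs into disjoint intervals of a flat portion of the boundary of a smooth bounded domain. Their slopes are $O(\gamma_j)$, so the new boundary is of class $C^1$. The ratio of the two integrals above is invariant under dilations. The lower-order terms are negligible if the copies are small enough. Hence \eqref{full} fails.
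\end{proof}

\end{document}
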